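\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\def\R{\mathbb{R}}
\def\T{\mathbb{T}}
\def\Le{{\rm Le}}
\def\erfc{{\rm erfc}}
\def\eps{\varepsilon}
\newcommand{\be}{\begin{equation}}
\newcommand{\ee}{\end{equation}}
\numberwithin{equation}{section}
\newtheorem{theo}{Theorem}[section]
\newtheorem{lem}[theo]{Lemma}
\newtheorem{pro}[theo]{Proposition}
\newtheorem{cor}[theo]{Corollary}
\newtheorem{rem}[theo]{Remark}

\begin{document}
\title{\bf Extinction and speed-up of combustion fronts in shear flows at non-unit Lewis numbers}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We study front-like solutions of the thermo-diffusive system of premixed combustion, with ignition kinetics and no heat loss, in strong flows. When the Lewis number $\Le$ equals $1$, every non-constant shear flow is known to speed up fronts linearly in its amplitude. We prove that when $\Le\ne1$ the flow can put the front out instead. If $\Le<1$ and the ignition temperature $\theta$ is close enough to $1$, then every non-constant steady shear flow with small period and large amplitude makes the hot region retreat forever, and the mean burning rate is zero. Strong steady shear flows never do this when $\Le\ge1$. Linear speed-up is shown to persist when $\theta<\sqrt\Le\le1$. More generally, a space-time periodic flow is able to extinguish fronts if and only if its effective Lewis number exceeds $1$.
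\end{abstract}

\section{Introduction and main results}

The subject of this paper is the long-time behavior of a premixed flame stirred by a prescribed incompressible flow $u$. The normalized temperature $T$ and the fuel concentration $Y$ solve
\be\label{sys}
\left\{\begin{array}{l}
T_t+u\cdot\nabla T=\Delta T+Yg(T),\\[3pt]
Y_t+u\cdot\nabla Y=\Le^{-1}\Delta Y-Yg(T),
\end{array}\right.
\quad t>0,\ \ z=(x,y)\in\Omega=\R\times\T^{N-1}.
\ee
Here $N\ge2$, and the {\it Lewis number} $\Le>0$ is the ratio of the diffusivities of heat and fuel. The {\it reaction rate} $g$ is bounded and Lipschitz on $[0,\infty)$, and there is an {\it ignition temperature} $\theta\in(0,1)$ such that
\be\label{g}
g=0\ \hbox{ on }[0,\theta],\qquad g>0\ \hbox{ on }(\theta,\infty).
\ee
Initially there is burnt gas on the left and fresh gas on the right. With $H$ the indicator function of $\{x<0\}$, we assume that $T_0\ge0$, $0\le Y_0\le1$, and
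\be\label{data}
|T_0-H|\le2e^{-|x|/L},\qquad|1-Y_0-H|\le2e^{-|x|/L}
\ee
for some {\it width} $L>0$. The solution is global, with $T\ge0$ and $0\le Y\le1$. The main example of such data is the {\it laminar flame}, a planar traveling front of (\ref{sys}) with $u=0$. It exists and has positive speed for every $\Le$ \cite{bns}.

We measure propagation by the {\it flame position} and the {\it burnt mass},
$$X(t)=\sup\big\{x\,:\,T(t,x,y)>\theta\hbox{ for some }y\big\},\qquad M(t)=\int_0^t\!\!\int_\Omega Yg(T)\,dz\,ds.$$
We call the flame {\it extinguished} if $X(t)\to-\infty$. The reaction then stops for good on each half-cylinder $\{x\ge x_0\}$, and only the fuel which diffuses ever farther back into the hot gas still burns.

If $\Le=1$ and $T_0+Y_0=1$, then (\ref{sys}) reduces to a single equation, and the effect of a mean-zero {\it shear flow} $u=(A\alpha(y),0,\dots,0)$ is well understood. Solutions approach traveling fronts \cite{bll,ro}, whose speed is of order $A$ as $A\to\infty$ \cite{ckor,kr1}. Hamel and Zlato\v s \cite{hz} proved that the speed divided by $A$ converges to a positive limit. We refer to \cite{z} for general periodic flows in the plane and to \cite{dzz} for bistable reactions. Strong flows can quench a {\it bounded} pocket of hot gas by diluting it \cite{ckr,kz}, but this mechanism does not apply to fronts, which are backed by an infinite supply of heat.

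Real mixtures have $\Le\ne1$. There is then no comparison principle, and much less is known. Upper bounds on the burning rate were obtained in \cite{kr2}, and fronts in shear flows were constructed for kinetics of KPP type in \cite{hr}. Experiments show that intense stirring may put a flame out rather than speed it up, and this has been studied numerically, for instance in \cite{ks}. For the ignition system (\ref{sys}) with $\Le\ne1$, we know of no earlier proof of either speed-up or extinction of fronts by strong shear flows.

Our first result shows that both occur. For $r\ge0$ and $0<k<1$, let
$$F(r)=\frac12\int_0^1\erfc\Big(\frac r{2\sqrt s}\Big)\,ds$$
and
\be\label{thetastar}
\theta^*(k)=1-\sup_{r>0}\frac{(1-k)\big(F(0)+F(2r)\big)-2F(r)+2k^2F(r/k)}{r^2}.
\ee
We will see in Section \ref{sec3} that
\be\label{thetabounds}
\frac{1+k}2\le\theta^*(k)<1-\frac{1-k}{20}\qquad\hbox{and}\qquad\lim_{k\to0}\theta^*(k)=\frac12.
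\ee

\begin{theo}\label{th1}
Assume $(\ref{g})$ and $(\ref{data})$, and let $u=(A\alpha(y),0,\dots,0)$, where $\alpha\not\equiv0$ is Lipschitz on $\T^{N-1}$ and has zero mean. Put $\sigma=\|\nabla\Delta^{-1}\alpha\|_{L^2}^2$ and $A_0=(\sigma\Le)^{-1/2}$.

{\rm(i)} Let $\Le<1$ and $\theta>\theta^*(\sqrt\Le)$. There are $\eps_0,C>0$, depending only on $\alpha,\Le,\theta$, such that if $\|g\|_\infty\le\eps_0$ and $A\ge C(1+L)$, then the flame is extinguished, with
$$X(t)\le-C^{-1}A\sqrt t\quad\hbox{ and }\quad M(t)\le CA\sqrt t\quad\hbox{ for all }t\ge C.$$

{\rm(ii)} Let $\theta<(1+\sqrt\Le)/2$, which always holds when $\Le\ge1$. Then the flame is not extinguished for any $A\ge A_0$.

{\rm(iii)} Let $\theta<\sqrt\Le\le1$. There is $C>0$, depending only on $\alpha,\Le,g$, such that for all $A\ge A_0$,
$$C^{-1}A\le\liminf_{t\to\infty}\frac{M(t)}t\le\limsup_{t\to\infty}\frac{M(t)}t\le CA.$$
\end{theo}

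Thus the linear speed-up of \cite{hz,kr1} fails completely for Lewis numbers arbitrarily close to $1$. In case (i), a laminar flame which travels forever in a fluid at rest is stopped by every large multiple of the flow. By (\ref{thetabounds}), the change from (iii) to (i) takes place when $(1-\sqrt\Le)/(1-\theta)$ is between $1$ and $20$.

\begin{rem}\label{remscale}{\rm
The bound on $g$ in (i) is a condition on the period of the flow. If the flow and the data have period $\ell$ in $y$, then parabolic scaling gives the same problem with period $1$ and rate $\ell^2g$. So (i) applies to {\it every} bounded rate with $\theta>\theta^*(\sqrt\Le)$, once $\ell^2\|g\|_\infty\le\eps_0$. This condition does not involve $A$. No smallness is assumed in (ii) and (iii).}
\end{rem}

Theorem \ref{th1} is an instance of a criterion valid for all periodic flows. By a {\it periodic flow} we mean a Lipschitz divergence-free field $u(t,z)$ which is $1$-periodic in each space variable, is periodic in $t$, and has zero spatial mean at each time. For $d>0$, let $\psi_d$ solve
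$$\partial_t\psi_d+u\cdot\nabla\psi_d=d\,\Delta\psi_d,\qquad\psi_d-x\ \hbox{ periodic in }(t,z).$$
The {\it effective diffusivity} in the direction $x$ is $D_d=d\langle|\nabla\psi_d|^2\rangle$, where $\langle\cdot\rangle$ is the space-time average. We set
$$k=\sqrt{D_{1/\Le}/D_1},$$
so that $k^{-2}$ is the {\it effective Lewis number}.

For a shear flow $u=(A\alpha(t,y),0,\dots,0)$ with $\alpha\not\equiv0$, we have $\psi_d=x+A\chi_d(t,y)$, where $\partial_t\chi_d-d\Delta\chi_d=-\alpha$. Hence
$$D_d=d+A^2\sigma_d,\qquad\sigma_d=d\langle|\nabla\chi_d|^2\rangle>0.$$
In the steady case $\sigma_d=\sigma/d$, which is Taylor's formula \cite{ta}, and
\be\label{kshear}
k^2=\frac{\Le^{-1}+A^2\sigma\Le}{1+A^2\sigma}.
\ee
So $k$ moves monotonically from $\Le^{-1/2}$ to $\Le^{1/2}$ as $A$ grows, and equals $1$ at $A=A_0$. This inversion of the Lewis number was found in the asymptotic theory of thick flames by Daou, Pearce and Al-Malki \cite{dpa}; see also \cite{da} for its effect on linear stability.

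\begin{theo}\label{th2}
Assume $(\ref{g})$ and $(\ref{data})$, and let $u$ be a periodic flow.

{\rm(i)} Let $k<1$ and $\theta>\theta^*(k)$. There are $c,C,\eps_0>0$, depending only on $u,\Le,\theta$, such that if $\|g\|_\infty\le m\le\eps_0$ and $L\le c\sqrt{D_1/m}$, then
$$X(t)\le-c\sqrt{D_1t}\quad\hbox{ and }\quad M(t)\le C\sqrt{D_1t}\quad\hbox{ for all }t\ge m^{-2}.$$

{\rm(ii)} Let $\theta<(1+k)/2$, which always holds when $k\ge1$. Then
$$\liminf_{t\to\infty}\ t^{-1/2}\sup_{0<s\le t}X(s)>0.$$

{\rm(iii)} Let $\theta<k\le1$. There is $C>0$, depending only on $u,\Le,g$, such that
$$C^{-1}\sqrt{D_1}\le\liminf_{t\to\infty}\frac{M(t)}t\le\limsup_{t\to\infty}\frac{M(t)}t\le C\sqrt{D_1}.$$

Finally, let $u=(A\alpha(t,y),0,\dots,0)$ with $\alpha\not\equiv0$. If $k_\infty=\lim_{A\to\infty}k$ is less than $1$ and satisfies the hypothesis of {\rm(i)} or {\rm(iii)}, then that conclusion holds for all large $A$, with constants independent of $A$.
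\end{theo}

So a periodic flow extinguishes some flame, for some rate (\ref{g}), if and only if $k<1$. The thresholds in (i) and (ii) have the same limit as $k\to0$, and their distances from $1$ are comparable for all $k<1$. The next statement concerns all periodic flows at once.

\begin{cor}\label{cor}
Let $k_0=\min\{\Le,\Le^{-1}\}^{1/2}$. If $\theta<(1+k_0)/2$, then no periodic flow extinguishes any flame. If $\Le\ne1$ and $\theta>\theta^*(k_0)$, then for every rate $(\ref{g})$ there is a shear flow all of whose large multiples extinguish the laminar flame. It is steady if $\Le<1$ and time-periodic if $\Le>1$.
\end{cor}

\begin{rem}{\rm
Stirring can also save a flame. If $\Le>1$ and $u=0$, then $k=\Le^{-1/2}$, and Theorem \ref{th2}(i) shows that step data can be extinguished. In a steady shear flow with $A=A_0$ we have $k=1$, and then all solutions burn at a linear rate, whatever $\Le$, $\theta$ and $g$ are.}
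\end{rem}

\begin{rem}{\rm
Some questions remain open. We do not determine the exact extinction threshold between $(1+k)/2$ and $\theta^*(k)$, which may depend on $g$. We do not know whether the smallness of $g$ in (i) is necessary. When $k>1$, which includes strong steady shear flows with $\Le>1$, we exclude extinction but do not prove linear growth of $M$.}
\end{rem}

The number $(1+k)/2$ has a simple meaning. On large scales the reaction is instantaneous, and $(1+k)/2$ is the temperature of a flame which stands at $x=0$ and burns all the fuel that diffuses to it. If this is less than $\theta$, the flame cannot hold its position. The difficulty is that it might fall back, let fuel accumulate, and then rush forward. This has to be ruled out for all times, so homogenization on finite time intervals is not enough.

In Section \ref{sec2} we compare (\ref{sys}) with two one-dimensional heat equations driven by the actual reaction term. The error is uniform in time, and for shear flows also in $A$. Parts (i), (ii) and (iii) of the theorems are then proved in Sections \ref{sec3}, \ref{sec4} and \ref{sec5}.

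\section{Reduction to one dimension}\label{sec2}

We first note that for every periodic flow
\be\label{krange}
\min\{\Le,\Le^{-1}\}\le k^2\le\max\{\Le,\Le^{-1}\}.
\ee
Indeed, let $d=\Le^{-1}$. Subtract the equations for $\psi_1$ and $\psi_d$, multiply by the periodic function $\psi_1-\psi_d$, and average. This gives
$$\big\langle(\nabla\psi_1-\nabla\psi_d)\cdot(\nabla\psi_1-d\nabla\psi_d)\big\rangle=0.$$
By the Cauchy--Schwarz inequality, the numbers $a_j=\langle|\nabla\psi_j|^2\rangle^{1/2}$ satisfy $(a_1-a_d)(a_1-da_d)\le0$. Since $k^2=da_d^2/a_1^2$, this is (\ref{krange}).

{\it From now on we use $\sqrt{D_1}$ as the unit of length in $x$.} This divides $x$, $L$, $X$ and $M$ by $\sqrt{D_1}$, and we keep the same letters. With $\omega=Yg(T)$, system (\ref{sys}) takes the form
$$\mathcal L_1T=\omega,\qquad\mathcal L_2(1-Y)=\omega,$$
where $\mathcal L_1,\mathcal L_2$ are the rescaled advection-diffusion operators. Let $P_j(t,z;s,dz')$ be the fundamental solution of $\mathcal L_j$. It is a probability measure in $z'$, and the corresponding evolution preserves integrals over $\Omega$. We write
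$$G_b(t,x)=(4\pi b^2t)^{-1/2}e^{-x^2/4b^2t}\ \hbox{ for }t>0,\qquad G_b(t,x)=0\ \hbox{ for }t\le0,$$
and $b_1=1$, $b_2=k$. The symbol $*$ denotes convolution in $x$.

\subsection{The linear equations}

\begin{lem}\label{lemkernel}
For each periodic flow there is $C_0\ge1$ such that the following hold for $j=1,2$.

{\rm(a)} For each $\lambda\in[-1,1]$ there is a function $E_\lambda(t,z)$ with
$$C_0^{-1}e^{-\lambda x}\le E_\lambda\le C_0e^{-\lambda x}\qquad\hbox{and}\qquad\mathcal L_jE_\lambda\ge-C_0\lambda^2E_\lambda.$$

{\rm(b)} If $\tau=t-s\ge1$, then, as measures in $z'$,
\be\label{kernel}
\big|P_j(t,z;s,dz')-G_{b_j}(\tau,x-x')\,dz'\big|\le\frac{C_0}\tau\,{\bf1}_{\{|x-x'|\le\tau^{3/4}\}}\,dz'+R,
\ee
where $R$ is a nonnegative measure, depending on $(t,z,s)$, of mass at most $C_0\tau^{-2}$.

For the flows $(A\alpha(t,y),0,\dots,0)$ with fixed $\alpha\not\equiv0$ and $A$ bounded away from $0$, the constant $C_0$ can be chosen independent of $A$.
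\end{lem}

\noindent{\bf Proof.} Let $d=1$ if $j=1$, and $d=\Le^{-1}$ if $j=2$.

{\it Step 1: part {\rm(a)} and the tails.} In the original variables let $E_\lambda=\exp(-\lambda\psi_d/\sqrt{D_1})$. Then
$$\mathcal L_jE_\lambda=-d\lambda^2D_1^{-1}|\nabla\psi_d|^2E_\lambda.$$
The functions $\psi_d-x$ and $\nabla\psi_d$ are bounded by parabolic regularity. For shear flows they are $O(A)$, while $D_1$ is of order $A^2$. This proves (a).

By (a) and the maximum principle,
$$\int e^{\lambda(x-x')}P_j(t,z;s,dz')\le Ce^{C\lambda^2\tau}.$$
Taking $\lambda=\pm\tau^{-1/2}$, we see that $P_j$ gives mass at most $C\exp(-\tau^{1/4})$ to $\{|x-x'|>\tau^{3/4}\}$. The same is true of $G_{b_j}$, and both tails can be put in $R$. For bounded $\tau$ we may simply take $R=P_j+G_{b_j}dz'$. So it suffices to prove, for large $\tau$, that
\be\label{kernel2}
|P_j-G_{b_j}\,dz'|\le C\tau^{-1}dz'+R,\qquad R(\Omega)\le Ce^{-c\tau}.
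\ee

{\it Step 2: a fixed periodic flow.} In the original variables the operator equals $\partial_t-{\rm div}((dI+B)\nabla)$, where $B_{il}=\partial_l\Delta^{-1}u_i-\partial_i\Delta^{-1}u_l$ is bounded, periodic and skew-symmetric. We use \cite[Theorem 1.1]{gs}. It states that for a scalar divergence-form operator with bounded, uniformly elliptic, space-time periodic coefficients, not necessarily symmetric, the fundamental solution $\Gamma$ in $\R^N$ and that of the homogenized operator, $\Gamma_0$, satisfy
$$|\Gamma-\Gamma_0|(t,z;s,z')\le C\tau^{-(N+1)/2}e^{-c|z-z'|^2/\tau}.$$
Now sum over the integer translates of $y'$. The sum of the right-hand sides is $O(\tau^{-1})$. The first diagonal entry of the homogenized matrix is $D_d$. By Poisson summation, the sum of the terms $\Gamma_0$ is therefore the one-dimensional heat kernel with diffusivity $D_d$, times $1+O(e^{-c\tau})$. This gives (\ref{kernel2}) with $R=0$.

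{\it Step 3: shear flows, removal of the amplitude.} Here we may use $A$ as the unit of length in $x$, because $\sqrt{D_1}/A$ is bounded above and below. Let $w$ be a Brownian motion with generator $d\Delta_y$, started at $y$. Then $P_j$ is the law of $(x-S+Z,w_\tau)$, where
$$S=\int_0^\tau\alpha(t-r,w_r)\,dr$$
and $Z$ is an independent centered Gaussian variable of variance $2d\tau/A^2$. Convolution with the law of $Z$ preserves an estimate of the form (\ref{kernel2}), and it changes the diffusivity $\sigma_d$ into $\sigma_d+d/A^2=D_d/A^2$. So it suffices to prove (\ref{kernel2}) for the law $Q$ of $(S,w_\tau)$ and the heat kernel with diffusivity $\sigma_d$. Neither depends on $A$.

Let $p$ be a time period of $\alpha$. Cut $[s,t]$ into $n$ full periods with endpoints in $p\mathbb Z$ and two end pieces with lengths in $[p,2p)$. Then $Q=K''K^nK'$, where the transition kernels are composed in $y$ and convolved in $S$. We claim that there are $\beta\in(0,1)$ and a probability density $\varrho\in C_c^\infty(\R)$ such that
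\be\label{minor}
K(y;dS,dy')\ge\beta\varrho(S)\,dS\,dy'\quad\hbox{ for all }y.
\ee

To see this, let $S(w)=\int_0^p\alpha(-r,w_r)\,dr$, with paths lifted to $\R^{N-1}$ and started in $[0,1)^{N-1}$. Since $\alpha$ is not constant in $y$, there are a constant path $\gamma$ and a smooth path $h$, compactly supported in $(0,p)$, with $S(\gamma+h)\ne S(\gamma)$. For small $\delta>0$ consider the event
$$\mathcal E=\{|w_r-\gamma|\le\delta\ \hbox{ for }\delta\le r\le p-\delta\}.$$
On $\mathcal E$, the map $\zeta\in[0,1]\mapsto S(w+\zeta h)$ is uniformly Lipschitz and its range contains a fixed interval $I$. So it sends Lebesgue measure to a measure which is at least $c\,{\bf1}_I\,dS$. Also, $\int h'\cdot dw=-\int h''\cdot w\,dr$ is bounded on $\mathcal E$. The Cameron--Martin formula, integrated in $\zeta$, now gives for every $\varphi\ge0$
$$\mathbb E\,\varphi(S(w),w_p)\ge c\int_0^1\mathbb E\big[{\bf1}_{\mathcal E}\,\varphi(S(w+\zeta h),w_p)\big]\,d\zeta\ge c'\,\mathbb E\Big[{\bf1}_{\mathcal E}\int_I\varphi(S,w_p)\,dS\Big].$$
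The probability of $\mathcal E$ is bounded below uniformly in $y$. By the Markov property at time $p-\delta$, the law of $w_p$ on $\mathcal E$ has a density on $\T^{N-1}$ which is bounded below. This proves (\ref{minor}).

{\it Step 4: shear flows, Fourier analysis.} We follow the spectral method of Nagaev \cite{na}. Let $\widetilde K$ be the difference of the two sides of (\ref{minor}), and let $R=K''\widetilde K^nK'$, whose mass is $(1-\beta)^n$. Hats will denote Fourier transforms in $S$, with dual variable $\xi$; the transformed kernels act on bounded functions of $y$. The operator $\widehat{K'}(\xi)$ has an integral kernel which is bounded by the heat kernel on $\T^{N-1}$ and differs from it by $O(\xi)$. Hence the transform of $Q-R$ has the density
$$q(\xi,y')=\Big[\widehat{K''}\big(\widehat K^n-\widehat{\widetilde K}{}^n\big)\widehat{K'}(\xi;\cdot,y')\Big](y).$$
Telescoping the difference of the powers gives
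$$|q(\xi,y')|\le Cn\,|\widehat\varrho(\xi)|\,\big(1-\beta+\beta|\widehat\varrho(\xi)|\big)^{n-1}.$$
So $\int_{|\xi|\ge\xi_0}|q|\,d\xi=O(e^{-c\tau})$ for each fixed $\xi_0>0$.

The operator $\widehat K(\xi)$ is analytic in $\xi$, and $\widehat K(0)=e^{pd\Delta}$ has the simple eigenvalue $1$ and a spectral gap. For $|\xi|\le\xi_0$ with $\xi_0$ small, we thus have
$$\widehat K(\xi)^n=e^{np\Lambda(\xi)}\,\Pi(\xi)+O(e^{-cn}),$$
where $\Lambda$ and $\Pi$ are analytic, $\Lambda(0)=0$, and $\Pi(0)$ is the average over $\T^{N-1}$. By It\^o's formula for $\chi_d(t-r,w_r)$, the variable $S$ differs by a bounded amount from a centered martingale with variance $2\sigma_d\tau+O(1)$. Therefore $\Lambda(\xi)=-\sigma_d\xi^2+O(|\xi|^3)$, and
$$\big|q(\xi,y')-e^{-\sigma_d\xi^2\tau}\big|\le C\big(|\xi|+\tau|\xi|^3\big)e^{-\sigma_d\xi^2\tau/2}+Ce^{-c\tau}\quad\hbox{ for }|\xi|\le\xi_0.$$
Altogether $\int_\R|q-e^{-\sigma_d\xi^2\tau}|\,d\xi\le C/\tau$, uniformly in $y,y'$. Fourier inversion gives (\ref{kernel2}).\hfill$\Box$

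\subsection{The reactive system}

In the rest of this section $m\ge\|g\|_\infty$, so that $0\le\omega\le m$. The constants $c$, $C$ and $\tau_0$ depend only on $C_0$, $\Le$ and $\theta$. We let
$$\mu(t,x)=\int_{\T^{N-1}}\omega(t,x,y)\,dy,$$
and set $\omega=\mu=0$ for $t\le0$.

\begin{lem}\label{lemupper}
We have $X(t)\le C\big(1+L+(1+m)t\big)$. Moreover, if $\bar X\ge0$ and $X(s)\le\bar X$ for $0<s\le t$, then
\be\label{Mupper}
M(t)\le\bar X+C\big(1+L+\sqrt t\big).
\ee
\end{lem}

\noindent{\bf Proof.} We have $\omega\le2m\theta^{-1}(T-\theta/2)_+$. Also $T_0\le3$, and $T_0\le\theta/2$ for $x\ge x_0=L\ln(4/\theta)$. Lemma \ref{lemkernel}(a) and the maximum principle give
$$T\le\theta/2+3C_0\,e^{x_0+(C_0+2m/\theta)t}E_1,$$
which implies the first claim.

The flux of $u$ through each cross section is zero. Integrating the equation for $Y$ thus yields
$$M(t)=\int_\Omega\big(Y_0-Y(t)\big)\le2L+\int_{\{x>0\}}\big(1-Y(t)\big).$$
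Up to time $t$ we have $\mathcal L_2(1-Y)=0$ in $\{x>\bar X\}$. Let $\lambda=(1+L+\sqrt t)^{-1}$. Comparison with $2C_0e^{\lambda\bar X+C_0\lambda^2s}E_\lambda(s,\cdot)$ gives $1-Y(t)\le Ce^{-\lambda(x-\bar X)}$ there, and (\ref{Mupper}) follows.\hfill$\Box$

\medskip
For $t\ge\tau\ge0$ define the functions of $x$
$$T^\tau(t)=G_1(t)*H+\int_\tau^tG_1(s)*\mu(t-s)\,ds,$$
$$Y^\tau(t)=1-G_k(t)*H-\int_\tau^tG_k(s)*\mu(t-s)\,ds.$$
They ignore the reaction during the last $\tau$ units of time. The actual contribution of that reaction is
$$\rho_j(t,z)=\int_{t-\tau}^t\int\omega(s,z')\,P_j(t,z;s,dz')\,ds,$$
and it satisfies
\be\label{rho}
0\le\rho_j\le m\tau,\qquad\int_\Omega\rho_j(t,z)\,dz=M(t)-M(t-\tau).
\ee

\begin{pro}\label{prored}
If $t\ge\tau\ge\tau_0$, then everywhere in $\Omega$,
\be\label{red}
|T-T^\tau-\rho_1|+|Y-Y^\tau+\rho_2|\le C(1+m)\tau^{-1/4}+CLt^{-1/2}
\ee
and
\be\label{grad}
|\partial_xT^\tau|\le C(1+m)\tau^{-1/2}.
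\ee
\end{pro}

\noindent{\bf Proof.} The errors do not accumulate in time because the fuel available near any point is limited. More precisely, for all $t$, $x$, and $\varsigma\ge\tau_0$,
\be\label{fuel}
\int_\varsigma^{2\varsigma}\!\!\int_{|x'-x|\le\sqrt\varsigma}\mu(t-s,x')\,dx'\,ds\le C(1+m)\sqrt\varsigma.
\ee
Indeed, Duhamel's formula for $1-Y$, together with $Y\ge0$ and $Y_0\le1$, gives
$$\int_\varsigma^{2\varsigma}\!\!\int\omega(t-s,z')\,P_2(t,z;t-s,dz')\,ds\le1.$$
If $\tau_0$ is large, then (\ref{kernel}) shows that $P_2\ge c\,\varsigma^{-1/2}dz'-R$ on $\{|x'-x|\le\sqrt\varsigma\}$ for these $s$. The measures $R$ contribute at most $C_0m/\varsigma$, and (\ref{fuel}) follows.

We now replace $P_j$ by $G_{b_j}$ in Duhamel's formulas for $T$ and $1-Y$. The initial data are bounded by $3$, so by (\ref{kernel}) their contribution changes by at most $Ct^{-1/4}$. Replacing them next by $H$ costs at most $CLt^{-1/2}$, by (\ref{data}).

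Split the remaining source term into the ranges $s\in[\varsigma,2\varsigma]$ with $\varsigma=2^i\tau$, $i\ge0$. The interval $\{|x'-x|\le(2\varsigma)^{3/4}\}$ is covered by $C\varsigma^{1/4}$ intervals of the kind in (\ref{fuel}). So the error from one range is at most
$$C\varsigma^{-1}\varsigma^{1/4}(1+m)\sqrt\varsigma+Cm\varsigma^{-1}\le C(1+m)\varsigma^{-1/4}.$$
Summation over $i$ gives (\ref{red}). Similarly, $|\partial_xG_1(s,x)|\le Cs^{-1}e^{-x^2/8s}$ and (\ref{fuel}) show that each range contributes at most $C(1+m)\varsigma^{-1/2}$ to $|\partial_xT^\tau|$. Since $|\partial_xG_1(t)*H|\le t^{-1/2}$, this proves (\ref{grad}).\hfill$\Box$

\section{Proof of extinction}\label{sec3}

Let us first check (\ref{thetabounds}). For $x\le0$ and $r=|x|/\sqrt t$ we have
\be\label{Fid}
tF(r)=\int_0^t\big(G_1(s)*(1-H)\big)(x)\,ds.
\ee
This function solves the heat equation in $\{x<0\}$, with zero initial value and with boundary value $t/2$. In particular $F(0)=1/2$ and $F''(r)=\frac12\erfc(r/2)$.

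Since $k^2F(r/k)\le kF(r)$, the numerator in (\ref{thetastar}) is at most
$$(1-k)\big(F(0)-2F(r)+F(2r)\big)\le(1-k)r^2/2.$$
So $\theta^*(k)\ge(1+k)/2$. Letting $k\to0$ and then $r\to0$ in (\ref{thetastar}) shows that $\theta^*(k)\to1/2$. Finally,
$$F(r)-k^2F(r/k)=\frac12\int_{k^2}^1\erfc\Big(\frac r{2\sqrt s}\Big)\,ds\le(1-k)\,\erfc(r/2).$$
Take $r^2=8$. Since $\erfc(\sqrt2)=0.0455\ldots<1/20$, the numerator exceeds $2(1-k)/5$. Hence $\theta^*(k)<1-(1-k)/20$.

\subsection{The one-dimensional problem}

The next result makes no assumption on the form or the size of the reaction, other than boundedness. It uses only that there is no reaction in cold gas and that the fuel is almost nonnegative.

\begin{pro}\label{pro1d}
Let $0<k_*<1$ and $\theta>\theta^*(k_*)$. There is $\eta\in(0,1)$ such that the following holds whenever $|k-k_*|\le\eta$. Let $\nu(t,x)\ge0$ be bounded, measurable, and zero for all small $t$. Let $\bar T,\bar Y$ be the solutions, bounded on bounded time intervals, of
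\be\label{1d}
\bar T_t=\bar T_{xx}+\nu,\qquad\bar Y_t=k^2\bar Y_{xx}-\nu,\qquad\bar T(0)=1-\bar Y(0)=H.
\ee
Assume that $\bar Y\ge-\eta$, and that $\nu=0$ wherever $\bar T\le\theta-\eta$. Then
$$\bar T(t,x)<\theta-2\eta\quad\hbox{ for all }t>0\hbox{ and }x\ge-\eta\sqrt t.$$
\end{pro}

\noindent{\bf Proof.} Since $\theta>1/2$, we can take $\eta$ so small that $k<1$ and $G_1(t)*H<\theta-2\eta$ for $x\ge-\eta\sqrt t$. The claim then holds for small $t$.

{\it Step 1: the hot set is a half-line.} The function $U=\bar T-\theta+2\eta$ exceeds $\eta$ wherever $\nu\ne0$. So it solves $U_t=U_{xx}+VU$ with $0\le V\le\|\nu\|_\infty/\eta$. Also $\nu\le2\|\nu\|_\infty\bar T$, whence
$$G_1(t)*H\le\bar T(t)\le e^{2\|\nu\|_\infty t}\,G_1(t)*H.$$
Thus $U$ is positive near $x=-\infty$ and negative near $x=+\infty$, locally uniformly in $t$.

By the Sturm theorem \cite{an}, if a solution of such an equation on a bounded interval does not vanish at the endpoints, then its number of zeros does not increase in time. For small $t$ there is exactly one zero. Hence $U(t,\cdot)$ has exactly one zero $\xi(t)$ for each $t>0$, and $\xi$ is continuous.

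Suppose that the claim fails, and let $t_*$ be the first time at which $\xi(t_*)=-\eta\sqrt{t_*}$. Then $\nu=0$ on $(0,t_*]\times[0,\infty)$, and
\be\label{hot}
(\bar T+\bar Y)(t_*,x)\ge\theta-3\eta\quad\hbox{ for }x\le-\eta\sqrt{t_*}.
\ee
We will show that too little fuel has crossed the origin for (\ref{hot}) to be possible.

{\it Step 2: a primitive of the enthalpy.} Let $W=\bar T+\bar Y-1$, which solves $W_t-W_{xx}=-(1-k^2)\bar Y_{xx}$ with $W(0)=0$. Then
$$W=\Phi_{xx},\qquad\hbox{where}\qquad\Phi(t)=-(1-k^2)\int_0^tG_1(t-s)*\bar Y(s)\,ds.$$
Similar primitives are used in the regularity theory of mass-conserving systems, see \cite{fmt}. The point here is that $\Phi$, unlike $W$, depends monotonically on $\bar Y$.

Let $Y_+(t)=G_k(t)*(1-H)$ be the solution without reaction. Let $Y_-=\max\{2Y_+-1,0\}$, which is the solution with complete absorption on $\{x\le0\}$. The maximum principle, on $\R$ and on $\{x>0\}$, gives
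\be\label{Ybounds}
Y_--\eta\le\bar Y\le Y_+\quad\hbox{ for }0<t\le t_*.
\ee

Let $x\le0$ and $r=|x|/\sqrt t$. Since $G_1(t-s)*G_k(s)=G_1(t-s+k^2s)$, formula (\ref{Fid}) yields
\be\label{plus}
(1-k^2)\int_0^tG_1(t-s)*Y_+(s)\,ds=t\big(F(r)-k^2F(r/k)\big).
\ee
We also have
\be\label{minus}
(1-k^2)\int_0^tG_1(t-s)*Y_-(s)\,ds=(1-k)\,tF(r).
\ee
Indeed, both sides of (\ref{minus}) solve the heat equation in $\{x<0\}$ with zero initial value, so it suffices to compare them at $x=0$. There the integrand is the probability that $|Z'|<Z$, where $Z,Z'$ are independent centered Gaussian variables with variances $2(t-s)$ and $2k^2s$. The integral therefore equals
$$\frac1\pi\int_0^t\arctan\frac{\sqrt{t-s}}{k\sqrt s}\,ds=\frac t\pi\int_0^{\pi/2}\frac{d\vartheta}{1+k^2\tan^2\vartheta}=\frac t{2(1+k)},$$
as required.

{\it Step 3: the contradiction.} Let $\phi(r)=t_*^{-1}\Phi(t_*,-r\sqrt{t_*})$. By (\ref{Ybounds})--(\ref{minus}),
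$$-F(r)+k^2F(r/k)\le\phi(r)\le-(1-k)F(r)+\eta\quad\hbox{ for }r\ge0.$$
By (\ref{hot}), $\phi''\ge-(1-\theta+3\eta)$ on $[\eta,\infty)$. Estimating $\phi(\eta)-2\phi(\eta+r)+\phi(\eta+2r)$ in both ways, we obtain for every $r>0$
\begin{align*}
(1-\theta+3\eta)\,r^2\ge{}&(1-k)\big(F(\eta)+F(\eta+2r)\big)\\
&-2F(\eta+r)+2k^2F\big((\eta+r)/k\big)-2\eta.
\end{align*}
Since $\theta>\theta^*(k_*)$, there is $r>0$ for which this inequality is false at $\eta=0$, $k=k_*$. By continuity it is false when $|k-k_*|\le\eta$ and $\eta$ is small, depending only on $k_*$ and $\theta$.\hfill$\Box$

\subsection{Part (i) of Theorems \ref{th1} and \ref{th2}, and Corollary \ref{cor}}

Let $k_*=k$ for a fixed flow. For a family of shear flows let $k_*=k_\infty$, and take $A$ so large that $|k-k_*|\le\eta$, with $\eta$ from Proposition \ref{pro1d}. Put
$$\tau=\frac\eta{8m},\qquad\nu=\mu\,{\bf1}_{\{t\ge\tau\}},$$
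and let $\bar T,\bar Y$ solve (\ref{1d}). For $t\ge\tau$, the formulas for $\bar T$ and $T^\tau$ differ only in the source at times in $[0,\tau]\cup[t-\tau,t]$. So $|\bar T-T^\tau|\le2m\tau$, and likewise $|\bar Y-Y^\tau|\le2m\tau$. By (\ref{rho}) and (\ref{red}),
$$\max\big\{|T-\bar T|,|Y-\bar Y|\big\}\le3m\tau+C(1+m)\tau^{-1/4}+CL\tau^{-1/2}\le\eta\quad\hbox{ for all }t\ge\tau,$$
provided $m\le\eps_0$ and $L\le c/\sqrt m$, with $\eps_0,c\in(0,\eta)$ small enough.

It follows that $\bar Y\ge-\eta$; for $t\le\tau$ this is clear because $\nu=0$. Moreover, if $t\ge\tau$ and $\bar T(t,x)\le\theta-\eta$, then $T\le\theta$ on the whole cross section through $x$, and so $\nu(t,x)=0$. Hence Proposition \ref{pro1d} applies. It gives $T<\theta-\eta$ for $t\ge\tau$ and $x\ge-\eta\sqrt t$, so that
$$X(t)\le-\eta\sqrt t\quad\hbox{ for }t\ge\tau.$$
By Lemma \ref{lemupper} we also have $X(t)\le C/m$ for $t\le\tau$. Then (\ref{Mupper}) gives $M(t)\le C(m^{-1}+\sqrt t)$.

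Returning to the original unit of length, we obtain Theorem \ref{th2}(i). All constants depend only on $C_0$, $\Le$, $\theta$ and $k_*$, so for shear flows they are independent of large $A$. Theorem \ref{th1}(i) follows by taking $m=\eps_0$, because $k_\infty=\sqrt\Le$ by (\ref{kshear}) and $D_1=1+A^2\sigma$.\hfill$\Box$

\medskip
\noindent{\bf Proof of Corollary \ref{cor}.} The first claim follows from (\ref{krange}) and Theorem \ref{th2}(ii), which is proved in the next section. For the second, take $\alpha=\cos(2\pi y_1)$ if $\Le<1$, so that $k_\infty=k_0$. If $\Le>1$, take $\alpha=\cos(2\pi t/p)\cos(2\pi y_1)$, for which
$$\sigma_d=\frac d{4(p^{-2}+4\pi^2d^2)}.$$
Then $k_\infty^2=\sigma_{1/\Le}/\sigma_1\to k_0^2$ as $p\to0$. The function $\theta^*$ is upper semicontinuous, so $k_\infty<1$ and $\theta>\theta^*(k_\infty)$ for small $p$. In both cases we use the profile $\alpha(n^2t,ny)$ with a large integer $n$. The laminar flame does not depend on $y$, so the scaling in Remark \ref{remscale} reduces the claim to Theorem \ref{th2}(i).\hfill$\Box$

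\section{Proof of non-extinction when $\theta<(1+k)/2$}\label{sec4}

We prove Theorem \ref{th2}(ii). It implies Theorem \ref{th1}(ii), because (\ref{kshear}) gives $k\ge\min\{1,\sqrt\Le\}$ for $A\ge A_0$.

Suppose that the claim is false. Then there are $\ell_n\to\infty$ and $0\le\delta_n\to0$ such that $X(s)\le\delta_n\ell_n$ for $s\le2\ell_n^2$. By (\ref{Mupper}),
\be\label{Mn}
M(\ell_n^2t)\le\ell_n\big(C\sqrt t+o(1)\big)\quad\hbox{ for }t\le2.
\ee
We will pass to a large-scale limit, and then examine the leftmost point at which fuel burns.

{\it Step 1: the limit.} Let $\mu_n$ be the image of the measure $\ell_n^{-1}\mu\,dt\,dx$ under the map $(t,x)\mapsto(t/\ell_n^2,x/\ell_n)$. By (\ref{Mn}), a subsequence converges vaguely on $[0,2)\times\R$ to a finite measure $\nu$. It is supported in $\{x\le0\}$ and gives no mass to $\{t=0\}$. For $0<t<2$ define
\begin{align*}
T_\infty(t,x)&=(G_1(t)*H)(x)+\int G_1(t-s,x-x')\,d\nu(s,x'),\\
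Y_\infty(t,x)&=1-(G_k(t)*H)(x)-\int G_k(t-s,x-x')\,d\nu(s,x').
\end{align*}
These functions are finite almost everywhere. By Fatou's lemma, $T_\infty$ is lower semicontinuous.

We claim that
$$T(\ell_n^2t,\ell_nx,y)\to T_\infty(t,x)\quad\hbox{ and }\quad Y(\ell_n^2t,\ell_nx,y)\to Y_\infty(t,x)$$
in $L^1_{\rm loc}((0,2)\times\Omega)$. Let $T^0$ be the function $T^\tau$ with $\tau=0$. Then $T^0(\ell_n^2t,\ell_nx)$ is given by the formula for $T_\infty$, with $\mu_n$ in place of $\nu$. It converges to $T_\infty$ in $L^1_{\rm loc}$, because the masses of the $\mu_n$ are bounded and $G_1$ can be approximated in $L^1((0,2)\times\R)$ by continuous functions with compact support.

By (\ref{rho}) and (\ref{red}), $|T-T^0|$ is at most $C\tau^{-1/4}+Ct^{-1/2}$ plus a function whose integral over $\Omega$ is $2(M(t)-M(t-\tau))$. The space-time integral of that function up to time $2\ell_n^2$ is $O(\tau\ell_n)$, and it is multiplied by $\ell_n^{-3}$ in the rescaling. Letting $n\to\infty$ and then $\tau\to\infty$ proves the claim for $T$. The proof for $Y$ is the same.

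{\it Step 2: there is no fuel in the hot set.} By (\ref{Mn}), the rescaled functions $Yg(T)$ tend to $0$ in $L^1$. Hence $Y_\infty\ge0$ and $Y_\infty\,g(T_\infty)=0$ almost everywhere. So $Y_\infty=0$ almost everywhere in the open set $\mathcal O=\{T_\infty>\theta\}$. Since $\nu=-(\partial_t-k^2\partial_x^2)Y_\infty$ in the sense of distributions, we get
\be\label{disjoint}
\mathcal O\cap{\rm supp}\,\nu=\emptyset.
\ee
Also $\mathcal O\supset\{x<-K\sqrt t\}$ for some $K>0$, because $T_\infty\ge G_1*H$.

Let $\Sigma={\rm supp}\,\nu\cap\{0<t\le1\}$. This set is not empty, since otherwise $Y_\infty$ would be positive everywhere for $t<1$. It is contained in $\{-K\sqrt t\le x\le0\}$. Therefore it has a point $(t_0,x_0)$ with minimal $x$-coordinate: if the infimum is negative, then minimizing sequences stay away from $t=0$, and if it is zero, then any point will do.

In $\{0<t\le1,\ x<x_0\}$ the function $Y_\infty$ is a smooth nonnegative solution of a heat equation, and at each time it vanishes for very negative $x$. By the strong maximum principle,
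\be\label{nofuel}
Y_\infty(t_0,x)=0\quad\hbox{ for all }x<x_0.
\ee

{\it Step 3: the temperature at the leftmost burning point.} Fix $x<x_0$.

If $k\le1$, then $G_1-kG_k$ is nonnegative, is even in $x$, and has integral $1-k$. Since $x<0$,
$$T_\infty(t_0,x)-k\big(1-Y_\infty(t_0,x)\big)\ge\big((G_1-kG_k)(t_0)*H\big)(x)\ge\frac{1-k}2.$$
By (\ref{nofuel}), $T_\infty(t_0,x)\ge(1+k)/2$.

If $k>1$, we instead compare the temperature at $x$ with the fuel at $kx$. For $x'\in[x_0,0]$ we have $0<x'-x\le x'/k-x$, and so
$$G_1(s,x-x')\ge G_1(s,x-x'/k)=k\,G_k(s,kx-x').$$
Let $h=(G_1(t_0)*H)(x)=(G_k(t_0)*H)(kx)$. We integrate the last inequality against $\nu$, which up to time $t_0$ is supported in $\{x_0\le x'\le0\}$. Since $kx<x_0$, (\ref{nofuel}) gives
$$T_\infty(t_0,x)-h\ge k\big(1-h-Y_\infty(t_0,kx)\big)=k(1-h).$$
Thus $T_\infty(t_0,x)\ge1$.

In both cases $T_\infty(t_0,x)\ge\min\{1,(1+k)/2\}$. The same bound holds at $x=x_0$. Indeed, $G_1(t_0)*H$ is continuous, and the integral term in $T_\infty(t_0,\cdot)$ is non-decreasing on $(-\infty,x_0]$. Hence $(t_0,x_0)\in\mathcal O$, which contradicts (\ref{disjoint}).\hfill$\Box$

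\section{Proof of linear speed-up when $\theta<k\le1$}\label{sec5}

The upper bound in Theorem \ref{th2}(iii) follows from Lemma \ref{lemupper}. For the lower bound, let $m=\|g\|_\infty$ and fix $\delta>0$ with $\theta+5\delta\le k$. We use again the inequality $G_1\ge kG_k$, which was introduced for such systems, without flow, by Martin and Pierre \cite{mp}. It gives
\be\label{TY}
T^\tau\ge k\,(1-Y^\tau).
\ee
Choose $\tau\ge\tau_0$, independent of $L$, and then $t_1\ge\tau$, so that the right-hand sides of (\ref{red}) and (\ref{grad}) are at most $\delta/2$ for $t\ge t_1$.

Let $t\ge t_1$. We have $T^\tau(t)\ge G_1(t)*H$, and $T^\tau(t,x)\to0$ as $x\to+\infty$ by Lemma \ref{lemupper}. So $T^\tau(t,\cdot)$ takes the value $\theta+2\delta$. By (\ref{grad}), there is an interval $I$ of length $1$ on which
$$|T^\tau(t,\cdot)-\theta-2\delta|\le\delta/2.$$
On $I\times\T^{N-1}$, (\ref{rho}), (\ref{red}) and (\ref{TY}) now yield
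$$\theta+\delta\le T\le1+m\tau,\qquad Y\ge1-\frac{\theta+5\delta/2}k-\frac\delta2-\rho_2\ge2\delta-\rho_2.$$
Let $g_0>0$ be the minimum of $g$ on $[\theta+\delta,1+m\tau]$. Integrating $\omega$ over $I\times\T^{N-1}$ and using (\ref{rho}), we obtain
$$M'(t)\ge g_0\big(2\delta-M(t)+M(t-\tau)\big).$$
Since $\int_{t_1}^t(M(s)-M(s-\tau))\,ds\le\tau M(t)$, it follows that
$$M(t)\ge\frac{2\delta g_0}{1+g_0\tau}\,(t-t_1).$$

The constant in this bound depends only on $C_0$, $\Le$, $g$ and $\delta$. Returning to the original unit of length gives Theorem \ref{th2}(iii), together with its uniformity for shear flows. Finally, under the hypotheses of Theorem \ref{th1}(iii), formula (\ref{kshear}) shows that $\sqrt\Le\le k\le1$ for all $A\ge A_0$. We can then take $\delta=(\sqrt\Le-\theta)/5$, and $\sqrt{D_1}$ is comparable to $A$. This completes the proofs of Theorems \ref{th1} and \ref{th2}.\hfill$\Box$

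\end{document}
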